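\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{pf}[1][Proof]{\noindent{\it #1:}}{\hfill$\Box$\bigskip}

\begin{document}

\title{Packing Steiner Networks in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{Steiner network} is a subgraph with a prescribed number $r(u,v)$ of edge-disjoint paths between each pair of vertices $u,v$. Generalizing Kriesell's problem on Steiner trees, Lau conjectured that a graph with $ck\,r(u,v)$ such paths for every pair contains $k$ edge-disjoint Steiner networks, where $c$ is an absolute constant. We prove this conjecture for planar graphs in an asymptotically sharp form: there are $k$ edge-disjoint subgraphs, each keeping at least $(1-\varepsilon)\lambda/k-O(1/\varepsilon)$ of every local edge-connectivity $\lambda$. We also show that in planar graphs connectivity $2k+2$ suffices to pack $k$ Steiner forests or $k$ connectors. For connectors this value is best possible when $k\ge3$.
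\end{abstract}

\section{Introduction}

All graphs are finite. Parallel edges are allowed, and loops are discarded whenever they arise. We write $\delta(X)$ for the set of edges leaving a vertex set $X$, and $\lambda_G(u,v)$ for the maximum number of edge-disjoint paths between distinct vertices $u,v$ of $G$. A set $T$ of vertices, called \emph{terminals}, is \emph{$L$-edge-connected} if $\lambda_G(u,v)\ge L$ for all distinct $u,v\in T$. Our subject begins with the following theorem.

\begin{theorem}[Nash-Williams \cite{NW}; Tutte \cite{Tu}]
If $V(G)$ is $2k$-edge-connected, then $G$ has $k$ edge-disjoint spanning trees.
\end{theorem}

A \emph{$T$-Steiner tree} is a tree in $G$ that contains $T$. Kriesell asked whether the theorem survives when only the terminals need to be connected.

\begin{conjecture}[Kriesell \cite{Kr}]\label{kri}
If $T$ is $2k$-edge-connected, then $G$ has $k$ edge-disjoint $T$-Steiner trees.
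\end{conjecture}

Lau \cite{La1} proved this with $24k$ in place of $2k$. The bound was lowered to $6.5k$ by West and Wu \cite{WW}, and to $5k+4$ by DeVos, McDonald and Pivotto \cite{DMP}. One may also prescribe several terminal sets and ask for \emph{Steiner forests}, which connect each set separately. Here connectivity $2k$ suffices in Eulerian graphs, by a theorem of Chekuri and Shepherd \cite{CS}. In general $32k$ suffices, by Zeng's repair \cite{Ze} of an argument of Lau \cite{La2,La3}. These are special cases of the following problem, in which every pair has its own requirement.

\begin{conjecture}[Lau \cite{La2,La3}]\label{lau}
There is a constant $c$ with the following property. Let $r(u,v)$ be nonnegative integers with $\lambda_G(u,v)\ge ck\,r(u,v)$ for all pairs $u,v$. Then $G$ has edge-disjoint spanning subgraphs $G_1,\dots,G_k$ with $\lambda_{G_i}(u,v)\ge r(u,v)$ for all $i,u,v$.
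\end{conjecture}

If all nonzero requirements are equal, a union of Steiner forests will do. This approach does not handle requirements of many different magnitudes, since the forests for one magnitude may use up the edges needed for another. Our main theorem deals with all magnitudes at once in planar graphs.

\begin{theorem}\label{main}
Let $k\ge1$ and $q\ge3$ be integers. Every planar graph $G$ has edge-disjoint spanning subgraphs $G_1,\dots,G_k$ such that, for every $i$ and all distinct $u,v\in V(G)$,
\[
\lambda_{G_i}(u,v)\ \ge\ \Big(1-\frac2q\Big)\frac{\lambda_G(u,v)}{k}-50q .
\]
\end{theorem}

\begin{corollary}\label{cor}
Conjecture \ref{lau} holds for planar graphs with $c=402$. If every nonzero requirement is at least $r_0$, it holds for planar graphs with $c=1+O(r_0^{-1/2})$.
\end{corollary}

For the first statement take $q=4$ and note that $201r-200\ge r$ for $r\ge1$. For the second take $q=\max\{3,\lceil\sqrt{r_0}\,\rceil\}$. No value $c<1$ is possible, because the subgraphs must share a minimum cut.

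We know of no earlier proof of Conjecture \ref{lau} for planar graphs. When $k=2$ and all pairs have the same requirement, the question of the best constant is the splitting problem of Bang-Jensen and Yeo \cite{BY}. For that problem in general graphs, Klein, Olver and Yeoh \cite{KOY} obtain $c=3/2+o(1)$ from the proof of the strong thin tree conjecture \cite{OA}.

Our method also gives precise bounds when the requirements are $0$ or $1$. A \emph{$T$-path} joins two terminals and has no other terminal on it. A \emph{$T$-connector} is a union of edge-disjoint $T$-paths which, when each is replaced by a single edge, form a connected graph on $T$. Every $T$-connector contains a $T$-Steiner tree. West and Wu \cite{WW} conjectured that connectivity $3k$ gives $k$ edge-disjoint connectors. This is false in general \cite{CKKV}, while $6k+6$ suffices \cite{DMP}.

\begin{theorem}\label{forest}
Let $G$ be embedded in a surface of Euler genus $g$, and let $L=2k+2g+2$.
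\begin{enumerate}
\item[(a)] If $T$ is $L$-edge-connected, then $G$ has $k$ edge-disjoint $T$-connectors.
\item[(b)] $G$ has $k$ edge-disjoint subgraphs, each containing a path between every two vertices $u,v$ with $\lambda_G(u,v)\ge L$.
\item[(c)] For $g=0$ and $k\ge3$, statement (a) is false with $2k+1$ in place of $L$.
\end{enumerate}
\end{theorem}

Part (a) is a small step from the work of Aazami, Cheriyan and Jampani \cite{ACJ} on element-disjoint trees. The closest precedent for (b) is the theorem of Chekuri and Korula \cite{CK} that element-connectivity about $5k$ gives $k$ element-disjoint Steiner forests in a planar graph.

We do not settle Conjecture \ref{kri}, and we do not improve the bound for arbitrary graphs. In planar graphs Theorem \ref{forest} falls one tree short of that conjecture, and one forest short of its analogue for forests.

\section{Proof Discussion}

We use two theorems from the literature. Given a set of terminals, the \emph{elements} of a graph are its edges and its non-terminal vertices. The \emph{element-connectivity} of two terminals is the maximum number of paths between them that share no element. By Menger's theorem it is also the minimum number of elements separating them. The first theorem extends a result of Hind and Oellermann \cite{HO}.

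\begin{theorem}[Chekuri and Korula \cite{CK}]\label{ck}
Let $e$ be an edge joining two non-terminals. Then deleting $e$ or contracting $e$ (at least one of the two) preserves the element-connectivity of every pair of terminals.
\end{theorem}

Repeated use of this theorem turns a graph into a hypergraph on the terminals. A hyperedge \emph{crosses} a partition if it meets at least two blocks.

\begin{theorem}[Frank, Kir\'aly, Kriesell \cite{FKK}]\label{fkk}
Suppose every partition $\mathcal P$ of the vertices of a hypergraph is crossed by at least $k(|\mathcal P|-1)$ hyperedges. Then there are $k$ disjoint sets of hyperedges, each of which becomes a spanning tree when its members are replaced by suitable two-element subsets.
\end{theorem}

Aazami, Cheriyan and Jampani \cite{ACJ} verify this hypothesis in planar graphs by Euler's formula. Both they and Chekuri and Korula \cite{CK} replace vertices by grids. We use grids of maximum degree three, so that passing from edges to elements costs nothing. We also run the count with an additional vertex $w$, whose edges are all reserved for other purposes.

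Suppose first that all terminals are highly connected. The dual of our hypergraph then has large girth. By the argument of Oveis Gharan and Saberi \cite{OS} for thin trees, it becomes a forest after deleting edges that are far apart. We colour the hyperedges by their depth in this forest, modulo $k$. Every long walk in the dual that does not backtrack then sees each colour in nearly the right proportion. This is how one colouring serves requirements of all magnitudes.

The remaining difficulty comes from small cuts. As in \cite{CS,La2}, we contract a minimal side $X$ of a small cut and use induction. However, the paths of a highly connected pair may pass through many such sides, and these may be nested to any depth. Losing even a small fraction of the connectivity at each level would be fatal. We avoid this by proving a stronger statement, in which each contracted vertex has a fixed capacity $C$ in each colour. We choose $C$ small enough for the inside of $X$ to supply it, and large enough that a cut gains almost nothing by passing through a contracted vertex. Each pair then suffers a loss only once.

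\section{Planar Preliminaries}

Let $x$ be a vertex of degree $d\ge4$ in an embedded graph. To replace $x$ by a \emph{wall}, draw $d$ disjoint concentric cycles in a small disc around $x$. Delete $x$, and continue each of its edges along a radial path that ends on the innermost cycle. Where a radial path crosses another of the cycles, let the two share an edge rather than a single vertex. All new vertices have degree three, and the graph remains embedded.

\begin{lemma}\label{wall}
Replacing $x$ by a wall does not change $\lambda(u,v)$ for any $u,v\ne x$.
\end{lemma}

\begin{pf}
It suffices to show that, given any cut of the new graph, we can move the whole wall to one side without enlarging the cut. If each of the $d$ cycles meets both sides, the cut contains at least $2d$ edges of the wall, and either move works. Otherwise some cycle lies within one side $S$. Each radial path whose outer end is not in $S$ then contains an edge of the cut. These paths are edge-disjoint, so we may move the wall into $S$.
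\end{pf}

Call a triple $(G,T,w)$ \emph{$L$-rooted} if $T$ is a nonempty $L$-edge-connected set, $w\notin T$, and $\lambda_G(w,t)=\deg(w)\le L$ for all $t\in T$. We allow $w$ to be isolated. A \emph{fan} is a set of $\deg(w)$ edge-disjoint paths from $w$ to $T$. Thus each edge at $w$ begins exactly one path of the fan.

For $X\subseteq V(G)$, let $G^{\rm in}$ be obtained by identifying $V(G)\setminus X$ to a vertex $w$. Let $G^{\rm out}$ be obtained by identifying $X$ to a vertex $x$. Neither operation decreases the edge-connectivity between two surviving vertices.

\begin{lemma}\label{side}
Let $G$ be connected, and suppose $T$ is not $L$-edge-connected. Then there is a set $X$ such that
\begin{enumerate}
\item[(S1)] $G[X]$ and $G-X$ are connected, each contains a terminal, and $|\delta(X)|<L$;
\item[(S2)] $(G^{\rm in},T\cap X,w)$ is $L$-rooted.
\end{enumerate}
In particular, $G^{\rm in}$ and $G^{\rm out}$ embed in any surface in which $G$ does.
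\end{lemma}

\begin{pf}
In a connected graph, both sides of a minimum cut between two vertices are connected. Hence some set satisfies (S1), and we take $X$ minimal. If (S2) fails, then $G^{\rm in}$ has either two terminals of connectivity less than $L$, or a terminal whose connectivity to $w$ is less than $\deg(w)$. Take a minimum cut between this pair, and let $X'$ be its side avoiding $w$. Then $X'$ satisfies (S1) in $G$. It is a proper subset of $X$, since it omits a terminal of $X$ in the first case and has a smaller cut in the second. This contradicts minimality.
\end{pf}

Let $(G,T,w)$ be $L$-rooted and embedded. Form $G^\circ$ by replacing each vertex outside $T\cup\{w\}$ of degree at least four by a wall, and subdividing each edge with both ends in $T\cup\{w\}$. A \emph{piece} is a tree in $G^\circ$ containing at least two vertices of $T\cup\{w\}$, all of them as leaves. Its other vertices form its \emph{body}. A piece is \emph{free} if it avoids $w$. An edge of $G$ \emph{belongs} to a piece if the piece contains that edge or its two halves. When the walls are contracted, a path in a piece gives a trail in $G$ made of edges belonging to that piece.

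Given a family of pieces with disjoint bodies, let $I$ be the embedded bipartite graph obtained from $T$ and the free pieces by contracting each body to a vertex. We also refer to these vertices as pieces.

\begin{lemma}\label{pieces}
Let $(G,T,w)$ be $L$-rooted and embedded in a surface of Euler genus $g$, where $L\ge2g+2$. There is a family of pieces with disjoint bodies such that:
\begin{enumerate}
\item[(P1)] $G$ has a fan, none of whose edges belongs to a free piece.
\item[(P2)] Any set of pieces separating $u,v\in T$ in $I$ has size at least $\lambda_G(u,v)-L$.
\item[(P3)] Every partition $\mathcal P$ of $T$ is crossed by at least $(L/2-g-1)(|\mathcal P|-1)$ free pieces.
\end{enumerate}
\end{lemma}

\begin{pf}
Regard $T\cup\{w\}$ as the terminal set of $G^\circ$, and put $d=\deg(w)$. Every non-terminal has degree at most three, so edge-disjoint paths between terminals are element-disjoint. By Lemma \ref{wall}, the element-connectivity of two terminals $u,v$ is therefore $\lambda_G(u,v)$.

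Apply Theorem \ref{ck} until the non-terminals are independent. Then remove duplicate edges and non-terminals with fewer than two neighbours. The result is a simple embedded bipartite graph $J$ with the same element-connectivities. Each non-terminal of $J$ arose by contracting a tree. This tree, together with the retained edges joining it to terminals, is a piece. These pieces form our family.

There are $d$ element-disjoint paths in $J$ from $w$ to a vertex of $T$. Hence the $d$ edges at $w$ belong to $d$ distinct pieces, each meeting $T$. This gives (P1). Deleting these pieces and $w$ from $J$ leaves $I$, and (P2) follows since $d\le L$.

For (P3), we may assume that each block is connected by the free pieces whose terminals all lie in it. Indeed, splitting the blocks into such components does not change the set of free pieces that cross. Let $p=|\mathcal P|\ge2$, and let $e$ free pieces cross $\mathcal P$. In $J$, contract each block together with its internal free pieces, and remove duplicate edges. We obtain a simple embedded bipartite graph with the $p$ blocks and $w$ on one side, and $e+d$ pieces on the other. The neighbours of a block separate it from the rest of $T$, so each block has degree at least $L$. Euler's formula gives
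\[
Lp+d\ \le\ 2\big((p+1+e+d)-2+g\big).
\]
As $d\le L$, we conclude that $2e\ge (L-2)(p-1)-2g\ge(L-2-2g)(p-1)$.
\end{pf}

The \emph{distance} between two edges is the minimum length of a path joining an end of one to an end of the other. The next lemma is essentially from \cite{OS}. We include a proof of the form we need.

\begin{lemma}\label{far}
Let $m\ge1$, and let $D$ be a planar graph with no cycle of length less than $10m+5$. Then $D$ has a set $N$ of edges, pairwise at distance at least $m$, such that $D-N$ is a forest.
\end{lemma}

\begin{pf}
Every nonempty subgraph of minimum degree at least two contains a path of $2m+1$ edges whose internal vertices have degree two in that subgraph. This is clear if a component is a cycle. Otherwise suppress the vertices of degree two in one component. By Euler's formula the result has a face of length at most five, and hence a cycle of length at most five. One edge of this cycle represents at least $2m+1$ original edges.

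Now repeat the following until nothing remains. Prune vertices of degree at most one for as long as possible. Then choose a path as above, delete its middle edge, and put that edge in $N$. Every cycle of $D$ must contain an edge of $N$, so $D-N$ is a forest.

Let $P$ be a shortest path joining two distinct edges $e,f\in N$, over all such pairs, and say $e$ was chosen first. By minimality $P$ contains no edge of $N$. Both ends of $P$ were present when $e$ was chosen. So all of $P$ was present, since no internal vertex of $P$ could have been the first of its vertices to be pruned. If $P$ has fewer than $m$ edges, it therefore ends at an internal vertex of the path whose middle edge is $e$. All these vertices are pruned immediately after $e$ is deleted, contradicting the later choice of $f$.
\end{pf}

Finally we recall some standard facts about curves on the sphere. If a set $Z$ of vertices and edges separates $u$ from $v$ in a plane graph, then some simple closed curve separates $u$ from $v$, meets the graph only in $Z$, and meets each member of $Z$ at most once. Call a closed curve avoiding $u,v$ \emph{odd} if it crosses an arc from $u$ to $v$ an odd number of times. Oddness is preserved by deformations avoiding $u$ and $v$. An odd closed walk in a plane graph contains an odd cycle, and such a cycle separates $u$ from $v$.

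\section{Packing Steiner Networks}

Throughout this section fix $k\ge1$ and $q\ge3$, and put
\[
L=48kq,\qquad C=24q-28,\qquad f(\lambda)=\Big(1-\frac2q\Big)\frac{\lambda}{k}-50q .
\]
Note that $f(\lambda)<0$ when $\lambda<L$. Give each edge \emph{weight} $1$ and each non-terminal vertex weight $C$. For a subgraph $H$ containing the terminals $u,v$, let $\mu_H(u,v)$ be the minimum weight of a set of elements separating $u$ from $v$ in $H$. We will prove the following stronger form of the main theorem.

\begin{lemma}\label{strong}
Let $G$ be planar, let $T\subseteq V(G)$, and suppose every non-terminal has degree less than $L$. Then $G$ has edge-disjoint subgraphs $G_1,\dots,G_k$, each containing $T$, with $\mu_{G_i}(u,v)\ge f(\lambda_G(u,v))$ for all $i$ and all distinct $u,v\in T$.
\end{lemma}

\begin{pf}[Proof of Theorem \ref{main}]
Apply Lemma \ref{strong} with $T=V(G)$. There are no non-terminals, so $\mu_{G_i}=\lambda_{G_i}$.
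\end{pf}

Lemma \ref{strong} in turn reduces to a statement about rooted graphs.

\begin{lemma}\label{inner}
Let $(G,T,w)$ be $L$-rooted and planar, and suppose every vertex outside $T\cup\{w\}$ has degree less than $L$. Then there are a fan and subgraphs $H_1,\dots,H_k$ of $G-w$ containing $T$, all pairwise edge-disjoint, such that for all $i$ and all distinct $u,v\in T$:
\begin{enumerate}
\item[(C1)] $\mu_{H_i}(u,v)\ge C$;
\item[(C2)] $\mu_{H_i}(u,v)\ge f(\lambda_G(u,v))$.
\end{enumerate}
\end{lemma}

\begin{pf}[Proof of Lemma \ref{strong}]
We use induction on $|T|$. We may assume that $G$ is connected and $|T|\ge2$. If $T$ is $L$-edge-connected, add an isolated vertex $w$ and apply Lemma \ref{inner}.

Otherwise choose $X$ by Lemma \ref{side}. Lemma \ref{inner}, applied to $(G^{\rm in},T\cap X,w)$, gives a fan and subgraphs $H_1,\dots,H_k$ of $G[X]$. The vertex $x$ of $G^{\rm out}$ has degree less than $L$. So induction applies to $G^{\rm out}$ with terminal set $T\setminus X$, giving subgraphs $F_1,\dots,F_k$. Let $G_i$ consist of $T$, the edges of $F_i$, the graph $H_i$, and every path of the fan whose first edge lies in $F_i$. These subgraphs are edge-disjoint.

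If $u,v\in T\cap X$, the required bound follows from (C2). If exactly one of $u,v$ lies in $X$, then $\lambda_G(u,v)<L$ and there is nothing to prove. For $u,v\in T\setminus X$, it suffices to show that
\[
\mu_{G_i}(u,v)\ \ge\ \mu_{F_i}(u,v).
\]
Let $Z$ be a set of elements separating $u$ from $v$ in $G_i$, and let $Z_0$ consist of those that lie in $G[X]$. If $Z_0$ has weight at least $C$, replace it by $x$. The resulting set is no heavier than $Z$ and separates $u$ from $v$ in $F_i$.

Suppose instead that $Z_0$ has weight less than $C$. Then it contains only edges, and by (C1) the set $T\cap X$ lies in one component of $H_i-Z_0$. Form $Z'$ from $Z\setminus Z_0$ by adding the first edge of every fan path that contains an edge of $Z_0$. The fan paths are edge-disjoint, so $Z'$ is no heavier than $Z$.

Suppose $F_i-Z'$ has a path from $u$ to $v$. This path must pass through $x$, since otherwise it would lie in $G_i-Z$. Its two edges at $x$ begin fan paths that avoid $Z$. The ends of those fan paths are joined in $H_i-Z_0$. Hence $u$ and $v$ are joined in $G_i-Z$, a contradiction. So $Z'$ separates $u$ from $v$ in $F_i$, as required.
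\end{pf}

It remains to prove Lemma \ref{inner}. For the rest of the section, let $(G,T,w)$ satisfy its hypotheses and be drawn on the sphere. If $|T|=1$, any fan will do, so assume $|T|\ge2$. Take the pieces and the fan given by Lemma \ref{pieces} with $g=0$. For distinct $u,v\in T$, let $\kappa(u,v)$ be the minimum number of pieces separating them in $I$. Property (P3) for two blocks, together with (P2), gives
\begin{equation}\label{kappa}
\kappa(u,v)\ \ge\ \max\{\,L/2-1,\ \lambda_G(u,v)-L\,\}.
\end{equation}
In particular $I$ is connected, so its faces are discs.

Define a plane bipartite graph $D$ as follows. Its vertices are the free pieces and one point in each face of $I$. For each corner of a face at a piece, join that piece to the point of that face through the corner.

A cycle of $D$ is a simple closed curve meeting $I$ only at pieces. At each of them it passes through two different corners, so there are edges of $I$, and hence terminals, on both sides of it. By (\ref{kappa}) the cycle has length at least $L-2\ge40kq+5$. We may therefore apply Lemma \ref{far} to $D$ with $m=4kq$, obtaining a set $N$.

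Root each component of the forest $D-N$ arbitrarily. Give a piece at depth $h$ the colour $i\in\{1,\dots,k\}$ with $i\equiv\lfloor h/2\rfloor\pmod k$. Call a walk \emph{reduced} if it never traverses an edge and immediately returns along it.

\begin{lemma}\label{walk}
Let $W$ be a reduced walk in $D$ that starts and ends at faces and makes $n$ visits to pieces. For each colour $i$, at least $(1-1/q)\,n/k-4$ of these visits are to pieces of colour $i$.
\end{lemma}

\begin{pf}
The walk has $2n$ steps, of which say $t$ use edges of $N$. Removing these steps cuts $W$ into $t+1$ reduced walks in the forest $D-N$, and each of these is a path.

Consider such a path lying between two steps in $N$. If the two steps use different edges, the path has length at least $m$ by Lemma \ref{far}. If they use the same edge, the path joins the two ends of that edge, because $W$ is reduced. It then has length at least $m$ by the girth bound. Thus $(t-1)m\le2n$.

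The vertices of a path in a rooted forest can be split into at most two subpaths on which depth is monotone. Along such a subpath the colours of the pieces run cyclically. So if it contains $n'$ pieces, at least $n'/k-1$ of them have colour $i$. Summing, the number of visits to colour $i$ is at least
\[
\frac nk-2(t+1)\ \ge\ \frac nk-\frac{4n}{m}-4\ =\ \Big(1-\frac1q\Big)\frac nk-4 .
\]
\end{pf}

\begin{pf}[Proof of Lemma \ref{inner}]
Let $H_i$ consist of $T$ and all edges of $G$ belonging to free pieces of colour $i$, with their ends. These subgraphs avoid $w$, and are edge-disjoint from one another and from the fan.

Fix $i$ and distinct $u,v\in T$. Let $Z$ be a set of elements of $H_i$ separating $u$ from $v$ in $H_i$. Then $Z\cup(E(G)\setminus E(H_i))$ separates $u$ from $v$ in $G$. Choose a simple closed curve $\Gamma$ that separates $u$ from $v$, meets $G$ only in this set, and meets each of its members at most once. Suppose $\Gamma$ meets $e$ edges of $Z$ and $j$ vertices of $Z$. The weight of $Z$ is then at least $e+Cj$.

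At each of the $j$ vertices, replace the passage of $\Gamma$ through the vertex by a short \emph{detour} around it, on the side with fewer edges. Each detour crosses at most $L/2$ edges. The curve is still odd, since we have moved it only near non-terminals. It now consists of $j$ detours and $s=\max\{j,1\}$ other arcs. These other arcs cross at most $e$ edges of $H_i$ in total.

Draw the walls of $G^\circ$ in discs small enough to miss the curve. Delete everything except $T$ and the free pieces, and contract each body to obtain $I$. Slide each remaining crossing along its edge onto the corresponding piece. The curve now meets $I$ only at pieces. Since the faces of $I$ are discs, it deforms into a closed walk of $D$. No step of this process moves the curve over a terminal, so the walk is odd.

The walk visits a piece once for each crossing of an edge belonging to that piece. We break it at faces into parts corresponding to the detours and the other arcs. Each detour becomes a walk with at most $L/2$ visits to pieces. The other arcs become $s$ walks with at most $e$ visits to pieces of colour $i$ in total.

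Cancel immediate returns in each of these $s$ walks until it is reduced. This preserves oddness and does not increase the number of visits to colour $i$. If the reduced walks make $n$ visits to pieces in total, Lemma \ref{walk} gives
\[
\Big(1-\frac1q\Big)\frac nk\ \le\ e+4s .
\]
Our odd closed walk contains a cycle separating $u$ from $v$. The pieces on this cycle separate $u$ from $v$ in $I$, so $\kappa(u,v)\le n+jL/2$. Using $L/(2k)=24q$ and $s\le j+1$, we obtain
\begin{equation}\label{key}
\Big(1-\frac1q\Big)\frac{\kappa(u,v)}k\ \le\ e+4s+24(q-1)j\ \le\ e+(C+8)j+4 .
\end{equation}

We first deduce (C1). If $j\ge1$, then $Z$ has weight at least $C$. If $j=0$, then (\ref{kappa}) and (\ref{key}) give
\[
e\ \ge\ \Big(1-\frac1q\Big)\Big(24q-\frac1k\Big)-4\ >\ 24q-29 ,
\]
and so $e\ge C$.

For (C2), note that $C/(C+8)\ge1-1/q$. Hence (\ref{key}) and (\ref{kappa}) give
\begin{align*}
e+Cj\ &\ge\ \Big(1-\frac1q\Big)\big(e+(C+8)j\big)\\
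&\ge\ \Big(1-\frac1q\Big)^2\,\frac{\lambda_G(u,v)-L}{k}-4\\
&\ge\ \Big(1-\frac2q\Big)\frac{\lambda_G(u,v)}k-48q-4\ \ge\ f(\lambda_G(u,v)).
\end{align*}
This proves Lemma \ref{inner}, and with it Theorem \ref{main}.
\end{pf}

\section{Packing Forests and Connectors}

The proof of Theorem \ref{forest} follows the same plan, with Theorem \ref{fkk} in place of the colouring by depth. In this section $L=2k+2g+2$, and no degree bound is imposed on the non-terminals.

\begin{lemma}\label{conn}
If $(G,T,w)$ is $L$-rooted and embedded in a surface of Euler genus $g$, then there are a fan and $k$ $T$-connectors in $G-w$, all pairwise edge-disjoint.
\end{lemma}

\begin{pf}
Apply Lemma \ref{pieces}, and regard each free piece as a hyperedge on its terminals. By (P3) and Theorem \ref{fkk}, there are $k$ spanning trees on $T$ whose edges are represented by distinct free pieces. The piece representing $uv$ supplies a $T$-path of $G-w$ from $u$ to $v$, made of edges belonging to that piece. These paths form the connectors, and (P1) supplies the fan.
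\end{pf}

\begin{pf}[Proof of Theorem \ref{forest}(a) and (b)]
For (a), add an isolated vertex $w$ and apply Lemma \ref{conn}.

For (b), we show by induction on $|T|$ that there are $k$ edge-disjoint subgraphs, each joining every two terminals $u,v$ with $\lambda_G(u,v)\ge L$. Taking $T=V(G)$ then gives the result. We may assume that $G$ is connected and, by (a), that $T$ is not $L$-edge-connected.

Choose $X$ by Lemma \ref{side}. Take a fan and connectors $H_1,\dots,H_k$ for $(G^{\rm in},T\cap X,w)$. By induction, take subgraphs $F_1,\dots,F_k$ for $G^{\rm out}$ and $T\setminus X$. Let $G_i$ consist of the edges of $F_i$, the connector $H_i$, and the fan paths whose first edges lie in $F_i$.

Two terminals with $\lambda_G(u,v)\ge L$ lie on the same side of $\delta(X)$. If both are in $X$, they are joined in $H_i$. Otherwise they are joined by a path of $F_i$. If this path passes through $x$, that passage can be replaced by two fan paths and a path of $H_i$.
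\end{pf}

\begin{pf}[Proof of Theorem \ref{forest}(c)]
Call a non-terminal of degree three, together with its edges, a \emph{tripod}. Call an edge between terminals \emph{plain}.

Construct a plane graph $K$ from a tetrahedron on the terminals $w,a,b,c$. Place a tripod in each of the four faces, delete $wb$ and $ac$, and replace each edge of the cycle $wabc$ by $k-1$ parallel edges. Every terminal has degree $2k+1$. A cut with two terminals on each side contains at least $4+2(k-1)$ edges. So the terminals are $(2k+1)$-edge-connected. At each terminal, the edges can be numbered cyclically modulo $2k+1$, in either direction, so that the tripod edges occupy positions $0,1,k+1$.

Put $K_0=K$. To form $K_{j+1}$, take $K_j$ and a new copy of $K$. Delete the most recently added copy of $b$ from $K_j$, and delete $w$ from the new copy. Join the two sets of $2k+1$ loose edges in cyclic order, with a shift of two positions. The result is planar. For $k\ge3$, the sets $\{0,1,k+1\}$ and $\{2,3,k+3\}$ are disjoint modulo $2k+1$, so no two tripod edges are joined. Hence $K_{j+1}$ again consists of plain edges and disjoint tripods. The new copy of $b$ is not adjacent to $w$, so it keeps the same pattern of edges and the construction can continue.

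Suppose the terminals of $K_j$ are $(2k+1)$-edge-connected. Then each of its other terminals has $2k+1$ edge-disjoint paths to the deleted $b$. Likewise each new terminal has $2k+1$ edge-disjoint paths to the deleted $w$. Concatenating them shows that every old terminal is $(2k+1)$-edge-connected to every new one. Since $\lambda(u,v)\ge\min\{\lambda(u,t),\lambda(t,v)\}$, the terminals of $K_{j+1}$ are $(2k+1)$-edge-connected.

The graph $K$ has $4k$ plain edges and tripods in total. Each step adds $4k-(2k+1)=2k-1$ to this number and adds two terminals. Each plain edge or tripod accommodates at most one member of a family of edge-disjoint $T$-paths. So $K_j$ has at most $4k+j(2k-1)$ such paths. On the other hand, $k$ connectors on its $4+2j$ terminals require $k(3+2j)$ of them, which is too many when $j>k$.
\end{pf}

\section{Conclusion}

We have not tried to optimize the constants $50$ and $402$. Two larger questions remain.

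The first is whether $2k+2$ can be lowered to $2k$ for trees and forests in planar graphs. Our packings use each piece as a single path, and Theorem \ref{forest}(c) shows that such packings cannot do better. A proof of Conjecture \ref{kri} for planar graphs must therefore use trees that branch at non-terminals.

The second is Conjecture \ref{lau} for arbitrary graphs. The deduction of Lemma \ref{strong} from Lemma \ref{inner} uses planarity only to ensure that the contracted graphs stay in the class. The conjecture would thus follow from a version of Lemma \ref{inner} for all graphs. It would suffice to have $L=O(k)$, $C=1$, and $f(\lambda)=\lfloor\lambda/(ck)\rfloor$ for a constant $c$ with $ck\ge L$. We have not proved such a statement.

\end{document}
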